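# Moduli of fibrations by affine lines over the projective line on Danilov–Gizatullin surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_d$ be the complement of an ample section of self-intersection $d$ in a Hirzebruch surface, over an algebraically closed field of characteristic zero. We classify all $\mathbb A^1$-fibrations $S_d\to\mathbb P^1$ up to equivalence and construct coarse moduli spaces for those with a degenerate fiber. The fibrations with a single degenerate fiber, of multiplicity $m\ge2$, have exactly $m+d-4$ moduli. Two degenerate fibers occur if and only if $d\ge3$, and we determine all possible pairs of multiplicities.

## Introduction

By a theorem of Danilov and Gizatullin [DG], the complement of an ample section $B$ in a Hirzebruch surface is determined up to isomorphism by $d=B^2\ge2$. We denote it by $S_d$. Apart from the complements of a line and of a conic in $\mathbb P^2$, the $S_d$ are the only smooth affine surfaces completable by one smooth rational curve. Two $\mathbb A^1$-fibrations are called *equivalent* if they differ by isomorphisms of the source and of the target.

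The $\mathbb A^1$-fibrations $S_d\to\mathbb A^1$ are described by Flenner, Kaliman and Zaidenberg [FKZ2, §6.3] and by Dubouloz [Du, Theorem 2]. Less is known over $\mathbb P^1$. The classes of $\mathbb A^1$-bundles $S_d\to\mathbb P^1$ are the $\mathrm{PGL}_2$-orbits in $\mathbb P(H^1(\mathbb P^1,\mathcal O(-d)))$, see [Du]. Building on Blanc and van Santen [BvS], Dubouloz proved that for every $m\ge4$ there are infinitely many classes with a single degenerate fiber, of multiplicity $m$ [Du, Theorem 1]. He suggested that they should contain algebraic families of dimension $m-3$, and left a formulation in terms of coarse moduli open.

We determine all the $\mathbb A^1$-fibrations $S_d\to\mathbb P^1$. Fix $d\ge 2$ and put
$$u_0=1,\qquad u_1=d-1,\qquad u_{n+1}=(d-2)u_n-u_{n-1}.$$
Consider sequences of integers $\tau=(b;p_1,\dots,p_g;a)$ with $g\ge1$, all $p_i\ge2$, and $m:=p_1\cdots p_g>b$. Put $a_i=1$ for $i<g$ and $a_g=a$. We call $\tau$ an *admissible type* if the numbers
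$$q_i=\frac{p_{i-1}p_i-a_i}{b^2}\quad(2\le i\le g),\qquad \ell=\frac{ap_g+d}{b^2}$$
are positive integers and one of the following holds:

- (A) $b=a=1$;
- (B) $d\ge3$, $b=1$, $a=-1$ and $p_g=d-1$;
- (C) $d\ge3$, $b=d-1$ and $a=1$;
- (D) $d\ge4$, $b=u_n$ and $\{a,p_g\}=\{u_{n-1},u_{n+1}\}$ for some $n\ge2$.

We then set $\nu=\ell-1+\sum_{i=2}^g\lceil q_i/p_i\rceil$.

**Theorem 1.** *The equivalence classes of $\mathbb A^1$-fibrations $S_d\to\mathbb P^1$ other than $\mathbb A^1$-bundles are in bijection with the closed points of a disjoint union $\bigsqcup_\tau\mathcal M_\tau$ over all admissible types. A fibration of type $\tau$ has an irreducible fiber of multiplicity $m$, an irreducible fiber of multiplicity $b$, and no other degenerate fiber. The variety $\mathcal M_\tau$ is the coarse moduli space for families of type $\tau$ over smooth varieties, and it has the following form.*

*a) If $b=1$, it is a dense open subset of a weighted projective space of dimension $\nu-3$, except for $\tau=(1;d-1;-1)$, where it is a point.*

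*b) If $b\ge2$, it is the quotient of $\mathbb G_m^{g-1}\times\mathbb A^{\nu-g+1}$ by a diagonal action of a finite cyclic group.*

The weights, groups and open subsets are given in Section 3. For fixed $m$ and $b$ there are finitely many types, and we call the largest $\dim\mathcal M_\tau$ the *number of moduli*. We deduce the sharp form of [Du, Theorem 1] and its counterpart for two fibers.

**Theorem 2.** *a) For all $d,m\ge2$, the $\mathbb A^1$-fibrations $S_d\to\mathbb P^1$ with a single degenerate fiber, of multiplicity $m$, have exactly $m+d-4$ moduli. They form one class if $d=m=2$, and infinitely many otherwise.*

*b) There is an $\mathbb A^1$-fibration $S_d\to\mathbb P^1$ with two degenerate fibers if and only if $d\ge3$. For $d=3$ the smaller multiplicity is $2$. For $d\ge4$ its possible values are exactly the $u_n$ with $n\ge1$.*

*c) For $d\ge4$ and $n\ge1$, exactly one class has multiplicities $(u_n,u_{n+1})$. Every other pair of multiplicities $\ge2$ which occurs on $S_d$ does so for infinitely many classes.*

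The proof compares three invariants of $S_d$ with the Puiseux data of the multiple fibers: the branching of the boundary, its determinant, and the canonical class. Related analyses appear in the work of Kashiwara [Ka] on $\mathbb P^2$ and of Daigle and Russell [DR] on normal surfaces of Picard rank one. See also [GMMR] for affine lines and $\mathbb A^1$-fibrations on Gizatullin surfaces. The quadratic equation and the recursion behind case (D) are familiar from Mori's algorithm for flips, see [HTU].

Section 1 collects facts on rational trees and multiple fibers. Section 2 determines the types. Section 3 describes the equivalence classes of each type and proves the two theorems.

## 1. Preliminaries

The ground field $k$ is algebraically closed of characteristic zero.

### 1.1. Notations and basic facts

An $\mathbb A^1$-fibration is a surjective morphism onto a smooth curve with generic fiber $\mathbb A^1$. A fiber is *degenerate* if it is not isomorphic to $\mathbb A^1$ as a scheme. We use the standard properties of $\mathbb P^1$-fibrations [Mi, Chapter 3] and the following facts [Du, §1.2].

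- (F1) $\operatorname{Pic}(S_d)\cong\mathbb Z$, and $K_{S_d}$ is $d-2$ times a generator.
- (F2) A smooth affine surface with Picard group $\mathbb Z$, completable by a smooth rational curve of self-intersection $d$, is isomorphic to $S_d$.
- (F3) The total space of a nontrivial $\mathcal O_{\mathbb P^1}(-d)$-torsor is isomorphic to $S_d$.

### 1.2. Rational trees

For an SNC divisor $T=\sum T_i$ on a smooth projective surface, put $\delta(T)=\det(-T_i\cdot T_j)$ and $\delta(\emptyset)=1$. This number is unchanged when we blow up a point of $T$ and take the reduced total transform.

The *branches* of a rational tree $D$ at a component $R$ are the connected components of $D-R$. We call $R$ *branching* if there are at least three. A branch is *removable* if it can be contracted to a smooth point so that the image of $R$ is smooth. A removable branch has determinant $1$ and contains a $(-1)$-curve.

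The next two lemmas are variants of standard facts on weighted graphs, compare [FKZ1].

**Lemma 3.** *The boundary of an SNC completion of $S_d$ has at most two non-removable branches at each component.*

*Proof.* This holds for an irreducible boundary, and any two completions are dominated by a third. So it suffices to compare a tree with its blow-up at a point. The new curve has at most two branches. At an old component, the branches are the total transforms of the old ones, and possibly the new curve alone, which is removable. A branch is removable if and only if its total transform is. ∎

**Lemma 4.** *Let $T$ be a rational chain on a smooth projective surface.*

*a) If $T$ is negative definite and $\delta(T)=1$, then $T$ contracts to a smooth point.*

*b) Suppose that $\delta(T)=-d$, and that the two possibly empty chains on either side of some component have determinants both congruent to $1$, or both congruent to $-1$, modulo $d$. Then blow-ups and contractions in $T$ transform it into a smooth rational curve of self-intersection $d$.*

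*Proof.* A nonempty chain with all self-intersections $\le-2$ has determinant at least $2$. This gives a) by induction.

For b), let $T_1,\dots,T_r$ be the components in order. Define $v_i\in\mathbb Z^2$ by $v_0=(1,0)$, $v_1=(0,1)$ and $v_{i-1}+v_{i+1}=-T_i^2v_i$. Then
$$\det(v_i,v_j)=\delta(T_{i+1}+\dots+T_{j-1})\qquad(i<j).$$
By the Hodge index theorem, the sequence of leading minors $\det(v_0,v_j)$ changes sign at most once. It ends with $-d$. So the $v_i$ form a unimodular subdivision of a sector from $v_0$ to $v_{r+1}$ whose angle lies strictly between $\pi$ and $2\pi$.

Inserting $v_i+v_{i+1}$ corresponds to blowing up a node of $T$ or, if $i\in\{0,r\}$, a general point of an end component. Any two unimodular subdivisions of the sector have a common refinement obtained by such insertions.

Let $T_i$ be the given component, and let $\delta',\delta''$ be the determinants of the chains before and after it. Cramer's rule gives $\delta''v_0+dv_i+\delta'v_{r+1}=0$. Hence $v=-(v_0+v_{r+1})/d$ is integral. Now $(v_0,v,v_{r+1})$ is a unimodular subdivision of the same sector, and it corresponds to one curve of self-intersection $d$. ∎

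### 1.3. Multiple fibers and Puiseux expansions

Let $o$ be a point of a $\mathbb P^1$-bundle over $\mathbb P^1$. Choose local coordinates $(x,y)$ at $o$, where $x$ is a coordinate on the base. By a *tower* at $o$ we mean a sequence of blow-ups with the following properties:

- the first center is $o$, and each later center lies on the preceding exceptional curve;
- the second center lies on the proper transform $E$ of $\{x=0\}$;
- the last center is *free*, that is, it lies on only one component of the fiber.

The last exceptional curve $\bar L$ is the only $(-1)$-curve of the resulting fiber. Let $m\ge2$ be its multiplicity, $T$ the sum of the other components, and $L=\bar L\setminus T\cong\mathbb A^1$.

The formal neighborhood of $L$ has ring $k[\xi][[s]]$, and we can choose $s$ so that $x=s^m$. Near $L$, the form $dx\wedge dy$ vanishes only on $L$. So $\partial y/\partial\xi$ is a unit times a power $s^e$, and after changing $\xi$ we have
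$$x=s^m,\qquad y=\varphi(s)+\xi s^e,\qquad \varphi\in k[s],\quad\deg\varphi<e. \tag{1}$$

We use the classical correspondence between Puiseux series and infinitely near points ([CA, Chapter 5], [FJ, Chapters 4 and 6]). One has $0<\operatorname{ord}\varphi<m$, and $m$ and the exponents of $\varphi$ have greatest common divisor $1$. Conversely, every such triple $(m,\varphi,e)$ comes from a unique tower, which determines $\varphi$ up to $s\mapsto\zeta s$ with $\zeta^m=1$.

Let $\beta_1<\dots<\beta_g$ be the characteristic exponents of $\varphi(x^{1/m})$, and put $\beta_0=0$. Write
$$\beta_i-\beta_{i-1}=q_i/M_i,\qquad M_i=p_1\cdots p_i,\qquad e=m\beta_g+\ell .$$
Here $M_0=1$ and $M_g=m$. The positive integers $p_i,q_i,\ell$ are subject only to $p_i\ge2$, $\gcd(p_i,q_i)=1$ and $q_1<p_1$.

The fiber has exactly $g$ branching components $R_1,\dots,R_g$, lying in this order on the path from $E$ to $\bar L$. The curve $R_i$ has multiplicity $M_i$ and three branches:

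- a branch $G_i$ containing $E$;
- a chain $W_i$ with $\delta(W_i)=p_i$;
- the exceptional locus of the blow-ups which follow the creation of $R_i$.

For $i=g$, the last branch is a chain of $\ell$ curves created by free blow-ups. Thus $T$ is a chain exactly when $g=\ell=1$, and we then call the tower *simple*.

The following formulas are classical, compare [EN].

**Lemma 5.** *Put $\alpha_i=\sum_{j\le i}q_j/(M_{j-1}M_j)$. Then*
$$\delta(G_i)=M_{i-1}M_i,\quad \frac{\delta(G_i-E)}{\delta(G_i)}=\alpha_i,\quad \delta(T)=m^2,\quad\frac{\delta(T-E)}{\delta(T)}=\alpha_g+\frac{\ell}{m^2}.$$

*Proof.* Let $F=T+\bar L$. Its intersection matrix has kernel spanned by the vector of multiplicities, and $\delta(F-E)=1$. The adjugate matrix therefore shows that $\delta(F-R)=\operatorname{mult}(R)^2$ for each component $R$.

For $R\ne E$, the number $\delta(F-E-R)$ is a diagonal entry of the inverse of minus the intersection matrix of $F-E$. It is thus the intersection number at $o$ of the images of two general germs transverse to $R$. For $R=R_i$, the Puiseux series of these germs first differ at the exponent $\beta_i$. Summing the orders of the differences of their conjugates gives
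$$M_i\sum_{j\le i}(\beta_j-\beta_{j-1})\frac{M_i}{M_{j-1}}=M_i^2\alpha_i.$$
For $R=\bar L$ we get $m^2\alpha_g+\ell$ in the same way. The two branches at $R_i$ other than $G_i$ have determinants $p_i$ and $1$, and the formulas follow. ∎

## 2. Types of $\mathbb A^1$-fibrations over the projective line

### 2.1. Models

Start with a $\mathbb P^1$-bundle $\mathbb F\to\mathbb P^1$ and a section $H$ with $H^2=-h$. Perform a tower at a point $o\notin H$, with the notation of §1.3. Optionally, perform a simple tower at a point $o'\notin H$ of another fiber, with multiplicity $b$, characteristic exponent $c/b$ and affine line $L'$. If there is no second tower, put $(b,c)=(1,-1)$ and let $L'$ be a smooth fiber minus its point on $H$.

Let $Y$ be the resulting surface. Let $D$ consist of $H$ and all components of the singular fibers other than their $(-1)$-curves. Then $S=Y\setminus D$ is $\mathbb A^1$-fibered over $\mathbb P^1$, and $\operatorname{Pic}(S)$ is generated by $L$ and $L'$ with the single relation $mL=bL'$.

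We call $(Y,D)$ a *model* if $\gcd(m,b)=1$, or equivalently if $\operatorname{Pic}(S)\cong\mathbb Z$. We then let $\Lambda$ be the generator with $L=b\Lambda$ and $L'=m\Lambda$. We denote by $\Gamma_i$ the branch of $D$ at $R_i$ which contains $H$.

**Lemma 6.** *a) Every $\mathbb A^1$-fibration $S_d\to\mathbb P^1$ other than an $\mathbb A^1$-bundle comes from a model in which $\delta(\Gamma_i)=1$ for $i<g$, and also for $i=g$ if $\ell\ge2$.*

*b) Every equivalence between the fibrations of two models extends to an isomorphism of the models.*

*Proof.* Extend the fibration to a $\mathbb P^1$-fibration on an SNC completion $(Y,D)$. The horizontal part of $D$ is a section $H$. A vertical $(-1)$-curve of $D$ meets at most two other components of $D$, so we can contract it. We may thus assume that all vertical components of $D$ have self-intersection $\le-2$.

The Picard rank of $Y$ exceeds the number of components of $D$ by one, as it does for a Hirzebruch completion. Hence each fiber has exactly one component outside $D$. In a singular fiber this component is the only $(-1)$-curve. So it is multiple and disjoint from $H$. Since $D$ is connected, it is an end of the fiber. Contracting the fiber onto its component meeting $H$ shows that the fiber comes from a tower.

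The only possible $(-1)$-curve of $D$ is $H$, so a branch not containing $H$ is not removable. Lemma 3 at $H$ shows that there are at most two singular fibers. At a branching component $R\neq H$, it shows that the branch $\Gamma$ containing $H$ is removable. In particular $\delta(\Gamma)=1$.

Suppose that the other fiber also contains a branching component $R'$ of $D$. While $\Gamma$ is contracted curve by curve, the image of $R+\Gamma$ stays SNC, because it is the reduced total transform of a smooth curve. The two branches at $R'$ which do not contain $H$ are unchanged until $R'$ is contracted. The third branch contains $R$, which is never contracted. So $R'$ meets three other components when it is contracted, a contradiction. Thus at most one tower is not simple, and a) follows from (F1).

For b), take the minimal resolution $Y\leftarrow\tilde Y\to Y'$ of the equivalence. If $\tilde Y\to Y'$ is not an isomorphism, it contracts a $(-1)$-curve which is the proper transform of a vertical component of $D$. No such curve exists. The same argument applies to $\tilde Y\to Y$. ∎

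**Lemma 7.** *For a model, put $a_i=\delta(\Gamma_i)$. Then*
$$a_i=p_{i-1}p_ia_{i-1}-b^2q_i\quad(i\ge2),\qquad \delta(D)=a_gp_g-b^2\ell. \tag{2}$$
*If $a_1=\dots=a_{i-1}=1$, which is no condition for $i=1$, then*
$$h-\frac cb-\beta_i=\frac{a_i+p_i}{b^2M_i}. \tag{3}$$
*If $a_1=\dots=a_{g-1}=1$, then $K_S=\kappa\Lambda$ with*
$$\kappa=b(\ell-1)-\frac{a_g+p_g}{b}. \tag{4}$$

*Proof.* Put $h'=h-c/b-1/b^2$, which equals $h$ if $b=1$. Expanding the determinants at $H$ and applying Lemma 5 to each tower gives
$$a_i=b^2M_{i-1}M_i(h'-\alpha_i),\qquad\delta(D)=b^2m^2(h'-\alpha_g-\ell/m^2).$$
This proves (2), and (3) for $i=1$. The induction step for (3) is
$$\frac{1+p_{i-1}}{b^2M_{i-1}}-\frac{q_i}{M_i}=\frac{p_i+a_i}{b^2M_i}.$$

We have $K_{\mathbb F}\sim-2H-(h+2)\Phi$, where $\Phi$ is a fiber. By (1), the discrepancies along $L$ and $L'$ are $m+e-1$ and $b+c$. Therefore
$$\kappa=-(h+2)mb+(m+e-1)b+(b+c)m=b(\ell-1)-mb\Big(h-\frac cb-\beta_g\Big),$$
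and (4) follows from (3). ∎

For an admissible type $\tau=(b;p_1,\dots,p_g;a)$, a *model of type $\tau$* is a model with these values of $b$ and $p_i$ such that $\delta(\Gamma_i)=1$ for $i<g$, $\delta(\Gamma_g)=a$ and $\delta(D)=-d$. By (2), its invariants $q_2,\dots,q_g,\ell$ are those defined in the Introduction.

### 2.2. Restrictions on the type

Induction shows that consecutive terms of $(u_n)$ are coprime and that
$$u_{n-1}u_{n+1}=u_n^2-d,\qquad u_n\equiv(-1)^n\pmod d,\qquad u_n\equiv\pm1\pmod{d-2}. \tag{5}$$
For $d\ge4$ the sequence is strictly increasing. Note that $\ell=1$ in cases (B) and (D).

**Proposition 8.** *Every $\mathbb A^1$-fibration $S_d\to\mathbb P^1$ other than an $\mathbb A^1$-bundle comes from a model of a unique admissible type.*

*Proof.* Take a model as in Lemma 6. If it has two simple towers, label them so that $m>b$. Write $p=p_g$ and $a=a_g$. Invariance of $\delta$ gives $\delta(D)=-d$, so $ap+d=\ell b^2$. By (F1), $\kappa=\pm(d-2)$.

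Suppose that $\ell\ge2$. Then $a=1$, and (4) becomes $\kappa=(d-1)/b-b$. This is strictly decreasing in $b$. It equals $d-2$ at $b=1$ and $2-d$ at $b=d-1$. So we are in case (A) or (C).

Suppose that $\ell=1$. Eliminating $a$ with (4) gives $p^2+b^2+\kappa pb=d$. As $p\ge2$, the value $\kappa=d-2$ is impossible. Hence
$$p^2+b^2-(d-2)pb=d,\qquad a=(d-2)b-p .$$
Let $0<v<w$ be coprime integers with $v^2+w^2-(d-2)vw=d$. Put
$$w'=(d-2)v-w=(v^2-d)/w<v.$$
Then $(w',v)$ is again a coprime solution. If $w'=0$, then $v=1$ and $d=1$, which is excluded. If $w'<0$, the equation $w'^2+v^2+(d-2)|w'|v=d$ forces $w'=-1$ and $v=1$, so that $(v,w)=(u_0,u_1)$. If $w'>0$, we repeat the step with $(w',v)$.

This descent shows that $\{b,p\}=\{u_j,u_{j+1}\}$ with $u_0<\dots<u_{j+1}$. In particular $d\ge3$, and $d\ge4$ if $j\ge1$. According as $b=u_0$, $b=u_1$ or $b=u_n$ with $n\ge2$, we obtain case (B), (C) or (D).

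It remains to check that $m>b$. We claim that
$$m>b^2\quad\text{if } b\ge2\text{ and }(g,\ell)\ne(1,1). \tag{6}$$
Indeed, here $a\ge1$. If $g\ge2$, then $m\ge p_{g-1}p_g=a+b^2q_g>b^2$. If $\ell\ge2$, then $m\ge p_g=\ell b^2-b-1>b^2$.

The type is unique by Lemma 6 b), since it can be read off the model. ∎

### 2.3. Realization of the admissible types

**Proposition 9.** *Let $\tau$ be an admissible type.*

*a) Models of type $\tau$ exist, and $\tau$ determines $h$, $c$ and $q_1$.*

*b) For such a model, $S\cong S_d$ if and only if $S$ contains no complete curve. This always holds in cases (B), (C) and (D).*

*c) One has $h=1$, except for $\tau=(1;d-1;-1)$, where $h=0$ and $q_1=1$.*

*Proof.* a) We have $\gcd(a_i,p_i)=1$ for all $i$. In case (D) with $i=g$, this follows from $a+p_g=(d-2)u_n$ and (5). Hence $\gcd(p_i,q_i)=1$ for $i\ge2$.

We claim that $\epsilon_i=(a_i+p_i)/b$ is an integer and that $\epsilon_i$ and $p_i$ are prime to $b$. This is trivial if $b=1$. For $i=g$ it follows from $\epsilon_g=\ell b-1$ in case (C), and from $\epsilon_g=d-2$ in case (D). The identity
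$$p_i(1+p_{i-1})=b(\epsilon_i+bq_i)$$
then proves it by descending induction. In particular $\gcd(m,b)=1$.

By (3), the condition $\delta(\Gamma_1)=a_1$ reads
$$\epsilon_1=p_1(bh-c)-bq_1. \tag{7}$$
The integers $b,p_1,\epsilon_1$ are pairwise coprime. So (7) has a unique solution with $0<q_1<p_1$ and $0<c<b$, or $c=-1$ if $b=1$. It satisfies $\gcd(p_1,q_1)=\gcd(b,c)=1$. Any towers with these invariants and the given $q_2,\dots,q_g,\ell$ produce a model of type $\tau$, by (2).

b) If $R_i$ is branching in $D$, then $\delta(\Gamma_i)=1$. The divisor $\Gamma_i-H$ consists of proper parts of fibers, so it is negative definite. Hence so is $\Gamma_i$.

Now $\Gamma_1+R_1$ is a chain, and once $\Gamma_i$ is contracted, the image of $\Gamma_{i+1}+R_{i+1}$ is a chain. By Lemma 4 a), we can contract in turn all $\Gamma_i$ for which $R_i$ is branching. This turns $D$ into a chain of determinant $-d$.

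We apply Lemma 4 b) at the component meeting $\bar L$. If $\ell=1$, this component is $R_g$, and the two sides have determinants $p_g$ and $a$. These are both $\equiv1$ or both $\equiv-1$ modulo $d$, by inspection in cases (B) and (C) and by (5) in case (D). If $\ell\ge2$, one side is empty. By (2), applied with $\ell-1$ in place of $\ell$, the other has determinant $b^2-d\equiv1\pmod d$.

So $S$ is completable by a smooth rational curve $B$ with $B^2=d$. If $S$ contains no complete curve, then $B$ is ample by Nakai's criterion, and $S\cong S_d$ by (F2). The converse is clear.

Since $\operatorname{Pic}(S)\cong\mathbb Z$, the components of $D$ span a primitive sublattice of corank one in the unimodular lattice $\operatorname{Pic}(Y)$. As $\delta(D)=-d$, its orthogonal complement is generated by a class $\Xi$ with $\Xi^2=-d$ and $\Xi\cdot\Lambda=1$. An irreducible complete curve $C\subset S$ has class $n\Xi$, and $n\ge1$ because the fiber class is nef. In cases (B), (C) and (D) we have $d\ge3$, and (4) gives $\kappa=2-d$. Then
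$$C^2+K_Y\cdot C=-dn^2-(d-2)n<-2,$$
which contradicts adjunction.

c) If $b=1$, then (7) reads $a_1=p_1h-q_1$ with $a_1=\pm1$, and the assertion follows. If $b\ge2$, then $\epsilon_1>0$, so $h\ge1$. If $h\ge2$, then $D$ contains no $(-1)$-curve. By the proof of b), it is then a chain with all self-intersections $\le-2$. This contradicts $\delta(D)<0$. ∎

## 3. Equivalence classes of $\mathbb A^1$-fibrations of a given type

If $\tau=(1;d-1;-1)$, then $\mathbb F=\mathbb P^1\times\mathbb P^1$ and (1) reads $x=s^{d-1}$, $y=\gamma s+\xi s^2$ with $\gamma\neq 0$. Rescaling $y$ shows that there is exactly one class, and we let $\mathcal M_\tau$ be a point. In §§3.1–3.3 we fix any other admissible type, so that $h=1$.

### 3.1. Normal forms

The surface $\mathbb F\setminus H$ is the total space of $\mathcal O_{\mathbb P^1}(1)$, with charts $(x,y)$ and $(x',y')=(1/x,y/x)$. We call such coordinates *standard* if $o$ is the origin of the first chart and, when $b\ge2$, $o'$ is the origin of the second. Standard coordinates exist. They are unique up to rescaling $x'$ and $y'$ and, when $b=1$, translating them.

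Put
$$m_i=m/M_i,\qquad w=m(1-\beta_1),\qquad j_i=m(\beta_i-\beta_1),\qquad N=j_{g+1}=j_g+\ell,$$
$$J=\bigcup_{i=1}^g\{j>0:\ j_i\le j<j_{i+1},\ m_i\mid j\}.$$
Since $j_i-j_{i-1}=q_im_i$ for $2\le i\le g$, the set $J$ has $\nu$ elements. By §1.3, the possible towers at $o$ are given by the expansions
$$x'=s^{-m},\qquad y'=\gamma s^{-w}\Big(1+\sum_{j\in J}t_js^j+\xi s^N\Big),\qquad\gamma\, t_{j_2}\cdots t_{j_g}\ne0. \tag{8}$$
If $b\ge2$, the tower at $o'$ is determined by the constant value $\gamma'\in k^*$ of $y'^b/x'^c$ on $L'$.

If $b=1$, then $q_1=p_1-1$ and $w=m_1$, and (3) gives $N=m+m_1+\ell-a-p_g$. This equals $m+m_1+d-1$ in case (A). It equals $m+m_1+3-d$ in case (B), where $m_1\ge d-1$. In both cases $N>m$. So $m_1$ and $m$ belong to $J$. They differ from $j_2,\dots,j_g$, which are not divisible by $m_1$.

Define a set of indices $I$ and a group $G$ by
$$(I,G)=\begin{cases}(J\setminus\{m_1,m\},\ \mathbb G_m)&\text{if }b=1,\\[2pt] (J,\ \mu_r),\quad r=m_1(a_1+p_1)/b,&\text{if }b\ge2.\end{cases}$$
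Let $G$ act on $P_\tau=\{t\in\mathbb A^I:\ t_{j_2}\cdots t_{j_g}\ne0\}$ by $t_j\mapsto\lambda^jt_j$. To $t\in P_\tau$ we attach the model with $\gamma=1$ and with $\gamma'=1$ if $b\ge2$, or $t_{m_1}=t_m=0$ if $b=1$.

**Lemma 10.** *This construction induces a bijection from the $G$-orbits in $P_\tau$ onto the isomorphism classes of models of type $\tau$.*

*Proof.* An isomorphism of models preserves each multiple fiber, since $m\ne b$. It descends to $\mathbb F$, since $Y\to\mathbb F$ contracts exactly the vertical curves disjoint from $H$. So we only need to follow the effect on (8) of changing the standard coordinates and the root $s$.

Let $b=1$. Translating $x'$ by $\eta$ replaces $s^{-m_1}$ by $s^{-m_1}(1-\eta s^m)^{1/p_1}$. It fixes $t_j$ for $j<m$ and adds $-\eta/p_1$ to $t_m$. Translating $y'$ changes $t_{m_1}$ arbitrarily and changes nothing else. Hence a unique translation achieves $t_{m_1}=t_m=0$.

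For every $b$, the remaining changes are $(x',y',s)\mapsto(\lambda^mx',\rho y',\lambda^{-1}s)$ with $\lambda,\rho\in k^*$. They act by
$$t_j\mapsto\lambda^jt_j,\qquad\gamma\mapsto\rho\lambda^{-w}\gamma,\qquad\gamma'\mapsto\rho^b\lambda^{-mc}\gamma'.$$
We can achieve $\gamma=1$, and this is preserved exactly when $\rho=\lambda^w$. If $b\ge2$, then $\gamma'$ is multiplied by $\lambda^{bw-mc}$, and $bw-mc=r>0$ by (3). So we can achieve $\gamma'=1$, and the remaining group is $\mu_r$. ∎

Let $U_\tau\subset P_\tau$ be the $G$-stable set of points for which $S$ is affine, or equivalently $S\cong S_d$. By Proposition 9, $U_\tau=P_\tau$ in cases (B), (C) and (D).

### 3.2. Equations in case (A)

Let $\theta\in k[\sigma]$ have degree $<d$ and satisfy $\theta(0)=0$. Let $V_\theta$ be obtained by gluing $\operatorname{Spec}k[f_g,f_{g+1}]$ and $\operatorname{Spec}k[\sigma,\eta]$ through
$$f_g=\sigma^{-1},\qquad f_{g+1}=\theta(\sigma)+\sigma^d\eta .$$
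This is the $\mathcal O_{\mathbb P^1}(-d)$-torsor with class $\theta$. It contains a complete curve if $\theta=0$, and otherwise it is isomorphic to $S_d$ by (F3).

The next proof is the classical inversion of Puiseux series, familiar from the factorization of automorphisms of $\mathbb A^2$.

**Proposition 11.** *In case (A), the fibered surfaces given by the models of type $\tau$ are exactly the $f_0:V_\theta\to\mathbb P^1$, where*
$$f_{i-1}=f_{i+1}+Q_i(f_i)\qquad(1\le i\le g)$$
*and $Q_i$ is any polynomial of degree $p_i$. The set $U_\tau$ is given by the condition $\theta\ne0$. It is nonempty and does not contain the origin.*

*Proof.* Start with a model and put $f_0=x'$ and $f_1=y'$, so that $S\setminus L=\operatorname{Spec}k[f_0,f_1]$. By (3),
$$j_i=m_0+m_1-m_{i-1}-m_i,\qquad N=m_0+m_1+d-1.$$

For $0\le n<g$, we say that $(f_n,f_{n+1})$ satisfies $(\ast_n)$ if $f_n=s_n^{-m_n}$ and $f_{n+1}=s_{n+1}^{-m_{n+1}}$ for generators $s_n,s_{n+1}$ of the ideal $(s)\subset k[\xi][[s]]$, and if the expansion of $s_{n+1}/s_n$ in powers of $s_n$ has these two properties:

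- for $n+2\le i\le g$, its first exponent not divisible by $m_{i-1}$ is $m_n+m_{n+1}-m_{i-1}-m_i$;
- its first nonconstant coefficient occurs at the exponent $m_n+m_{n+1}+d-1$ and has degree one in $\xi$.

Condition $(\ast_0)$ says exactly that $(f_0,f_1)$ has an expansion (8), after a change of $\xi$.

Suppose that a unit $U$ has the form $U_0(s^v)+\omega s^j+O(s^{j+1})$, where $v,j\ge1$ and $U_0$ has constant coefficients. Then its nonzero powers, its roots, and its expansion in the parameter $sU$ have the same form, with $\omega$ multiplied by a nonzero constant.

Apply this to $f_n=s_{n+1}^{-m_n}(s_{n+1}/s_n)^{m_n}$. The two properties in $(\ast_n)$ become the following properties of the expansion of $f_n$ in $s_{n+1}$. Its first exponent not divisible by $m_{i-1}$ is $m_{n+1}-m_{i-1}-m_i$. Its first nonconstant coefficient occurs at $m_{n+1}+d-1$ and has degree one.

Let $n\le g-2$. The first exponent not divisible by $m_{n+1}$ is $-m_{n+2}$, so the earlier terms form a polynomial of degree $p_{n+1}$ in $f_{n+1}$. It follows that $(\ast_n)$ holds if and only if
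$$f_n=Q_{n+1}(f_{n+1})+f_{n+2}$$
with $\deg Q_{n+1}=p_{n+1}$ and $(f_{n+1},f_{n+2})$ satisfying $(\ast_{n+1})$. Finally, with $\sigma=s_g=f_g^{-1}$, condition $(\ast_{g-1})$ says that
$$f_{g-1}=Q_g(f_g)+\theta(\sigma)+\sigma^d\eta,$$
where $\deg Q_g=p_g$, and $\eta$ is regular along $L$ and restricts to a coordinate on it.

This procedure computes $\theta$ from (8), and $k[f_0,f_1]=k[f_g,f_{g+1}]$. The resulting birational map $S\to V_\theta$ is regular and bijective, so it is an isomorphism by Zariski's main theorem.

Conversely, start with any $\theta$ and $Q_i$. The equivalences above show that $(f_0,f_1)$ has an expansion (8) along $\{\sigma=0\}$. In the model with this expansion, $\sigma$ and $\eta$ are formal coordinates along $L$. So again $S\cong V_\theta$.

The origin belongs to $P_\tau$ only if $g=1$. There $f_0=f_1^m+O(s^d)$, so $\theta=0$. ∎

The fibrations constructed in [Du, §2] are those of case (A) with $g=1$.

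### 3.3. Families and coarse moduli

A *family of type $\tau$* over a smooth variety $Z$ is a smooth affine morphism $\mathcal S\to Z$ with a $Z$-morphism $\Pi:\mathcal S\to\mathbb P^1\times Z$. We require each closed fiber $\mathcal S_z\to\mathbb P^1$ to be equivalent to a fibration of type $\tau$ on $S_d$. No simultaneous completion is assumed.

The branches (8) form an equisingular family over $P_\tau$, so the successive centers of the towers form sections. Blowing them up gives a smooth projective family of models $(\mathcal Y,\mathcal D)\to P_\tau$.

The boundary of a smooth affine surface supports an effective ample divisor [Go, Theorem 2], and ampleness is an open condition. Hence $U_\tau$ is open, and $\mathcal Y\setminus\mathcal D$ restricts to a family of type $\tau$ over it.

If $G=\mathbb G_m$, its weights are positive and $0\notin U_\tau$. Otherwise $G$ is finite. So the geometric quotient
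$$\mathcal M_\tau=U_\tau/G$$
exists. For $b=1$ it is a dense open subset of the weighted projective space with weights $j\in I$.

**Proposition 12.** *For every family of type $\tau$ over a smooth variety $Z$, the classifying map $Z\to\mathcal M_\tau$ is a morphism. Consequently $\mathcal M_\tau$ is a coarse moduli space for these families.*

*Proof.* The first assertion is étale local, so we may take $Z$ connected and affine and replace it by étale neighborhoods. The morphism $\Pi$ is affine, flat and surjective.

We first locate the multiple fibers. The non-smooth locus of $\Pi$ is a union of fibers, so it is the preimage of a closed subset $\Delta$, which is finite over $Z$. Let $\Delta_0$ be a component of $\Delta$ dominating $Z$. As the fibers of $\Pi$ are irreducible, $\Pi^*\Delta_0$ is a multiple $n\mathcal L_0$ of a prime divisor. For general $z$, each point of $\Delta_0$ over $z$ then carries a fiber of multiplicity $n$ in $\mathcal S_z$. Since $m\ne b$, the finite map $\Delta_0\to Z$ is birational, hence an isomorphism.

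We obtain a section with pull-back $m\mathcal L$ and, if $b\ge2$, a section with pull-back $b\mathcal L'$. Since $\gcd(m,b)=1$, the divisors $\mathcal L$ and $\mathcal L'$ restrict on every $\mathcal S_z$ to the reduced lines $L$ and $L'$. So the sections are disjoint, and we may take them to be $x'=\infty$ and $x'=0$.

By Kambayashi and Miyanishi [KM], a flat affine morphism onto a smooth variety, all of whose closed fibers are $\mathbb A^1$, is a Zariski locally trivial $\mathbb A^1$-bundle. After shrinking $Z$, the morphism $\Pi$ is therefore a trivial bundle away from these sections, with a fiber coordinate $\eta$. Likewise $\mathcal L\cong\mathbb A^1\times Z$. After extracting a root of a unit on $Z$, the formal neighborhood of $\mathcal L$ has ring $\mathcal O(Z)[\xi][[s]]$ with $x'=s^{-m}$. The analogous statement holds for $\mathcal L'$.

On each $\mathcal S_z$, complete $x'$ to standard coordinates. Then
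$$\eta=\rho\,x'^ny'+Q(x'),\qquad\rho\in k^*,$$
where $Q$ is a Laurent polynomial. If $b=1$, then $n=0$ and $Q$ is a polynomial. The divisor of the relative form $dx'\wedge d\eta$ is supported on the multiple fibers, so its order along $L\subset\mathcal S_z$ does not depend on $z$. Hence $n$ is constant, and after dividing $\eta$ by $x'^n$ we may assume $n=0$.

The function $y'$ has a pole of order $w<m$ along $L$, and it vanishes along $L'$ if $b\ge2$. So the coefficients of positive degree of $Q$ can be read from the expansion of $\eta$ along $\mathcal L$. If $b\ge2$, the others can be read from its expansion along $\mathcal L'$. These coefficients are therefore regular on $Z$. After subtracting the corresponding terms, $(x',\eta)$ is a system of standard coordinates on every $\mathcal S_z$.

It follows that $\gamma$, $\gamma'$ and the $t_j$ are regular functions on $Z$. The normalizations in Lemma 10 involve only translations by regular functions and roots of units. So the classifying map lifts étale locally to a morphism to $U_\tau$, and is itself a morphism.

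Finally, consider any functorial rule assigning to families over $Z$ morphisms from $Z$ to a variety $X$, compatibly with equivalence. Applied to the family over $U_\tau$, it gives a $G$-invariant morphism $U_\tau\to X$, which factors uniquely through $\mathcal M_\tau$. Comparing on closed points shows that the rule factors through the classifying maps. ∎

### 3.4. Proofs of Theorems 1 and 2

By Lemma 6 and Propositions 8 and 9, the equivalence classes in Theorem 1 are the isomorphism classes of models of admissible type with $S$ affine. By Lemma 10 these are the closed points of the varieties $\mathcal M_\tau$. Assertions a) and b) follow from $|J|=\nu$ and from the description of $U_\tau$ in Propositions 9 and 11. Proposition 12 completes the proof of Theorem 1.

For Theorem 2 a), let $b=1$. Every ordered factorization $m=p_1\cdots p_g$ with all $p_i\ge2$ gives a type in case (A). For it, $\lceil q_i/p_i\rceil=p_{i-1}$ and $\ell=p_g+d$. So
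$$\dim\mathcal M_\tau=p_1+\dots+p_g+d-4\le m+d-4,$$
with equality for $g=1$. In case (B), the dimension is $0$ if $g=1$ and $p_1+\dots+p_{g-1}-2$ otherwise, which is less than $m+d-4$. For $d=m=2$ the only type is $(1;2;1)$, and its moduli space is a point.

For b), types with $b\ge2$ occur only in cases (C) and (D). For $d=3$ this forces $b=2$, and $(2;5;1)$ is admissible. For $d\ge4$ it forces $b=u_n$ with $n\ge1$, and every $(u_n;u_{n+1};u_{n-1})$ is admissible.

For c), a type with $b\ge2$ has $\dim\mathcal M_\tau=\nu=0$ exactly when $g=\ell=1$. These are the types $(u_n;u_{n+1};u_{n-1})$ with $d\ge4$ and $n\ge1$. They satisfy $m<b^2$ by (5), so by (6) no other type has the same multiplicities. Every other type with $b\ge 2$ has a moduli space of positive dimension. ∎

The table lists some fibrations with two degenerate fibers.

| $d$ | multiplicities | type $\tau$ | $\dim\mathcal M_\tau$ |
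|---|---|---|---|
| 3 | $(2,4\ell-3)$, $\ell\ge2$ | $(2;4\ell-3;1)$ | $\ell-1$ |
| 4 | $(2n+1,2n+3)$, $n\ge1$ | $(2n+1;2n+3;2n-1)$ | 0 |
| 4 | $(3,10)$ | $(3;2,5;1)$ | 1 |
| 4 | $(5,57)$ | $(5;19,3;7)$ | 1 |
| 5 | $(4,11)$ | $(4;11;1)$ | 0 |
| 5 | $(11,29)$ | $(11;29;4)$ | 0 |
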